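\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.8cm]{geometry}

\title{On Oriented Diameter and Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\od}{\overrightarrow{diam}}
\newcommand{\orad}{\overrightarrow{rad}}

\begin{document}

\maketitle

\begin{abstract}
The {\em oriented diameter}, $\od(G)$, of a bridgeless graph $G$ is the smallest diameter of a digraph obtained by giving a direction to each of its edges. It has been conjectured that every planar triangulation on $n$ vertices has oriented diameter at most $n/3 + O(1)$. The best bound known so far is $2n/5 + O(1)$ [Liu, 2026]. We prove the conjecture as a special case of a bound in terms of vertex connectivity. If $\kappa \geq 3$ and $G$ is a $\kappa$-connected graph whose cycle space is generated by cycles of bounded length, then $G$ has oriented radius at most $n/(2\kappa) + O(1)$ and oriented diameter at most $n/\kappa + O(1)$. In particular, the bound is $n/4 + O(1)$ for $4$-connected and $n/5 + O(1)$ for $5$-connected planar triangulations. These bounds are tight up to the additive constants, and they fail without the condition on the cycle space. The result also applies to chordal graphs and to graphs of simplicial polytopes.
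\end{abstract}

\section{Introduction}

An {\em orientation} of a graph is an assignment of a direction to each of its edges. It is {\em strong} if there is a directed path from every vertex to every other vertex. The least diameter of a strong orientation of $G$ is called the {\em oriented diameter} of $G$, denoted by $\od(G)$. The {\em oriented radius}, $\orad(G)$, is the least $r$ such that, in some orientation, some vertex reaches and is reached from every vertex in at most $r$ steps. Thus $\od(G) \leq 2\,\orad(G)$. For instance, a cycle on $n$ vertices has oriented diameter $n-1$, while a complete graph on at least five vertices has oriented diameter $2$.

Robbins proved in 1939 that a connected graph has a strong orientation exactly when it has no bridge \cite{robbins}. Distances in such orientations were first studied by Chv\'atal and Thomassen, who showed that oriented diameter is NP-hard to compute and that a bridgeless graph of radius $r$ has oriented radius at most $r^2 + r$ \cite{chvatal}. Since orienting a graph can increase its diameter quadratically, it is of interest to know which extremal bounds on the diameter remain valid for the oriented diameter. For the bound $3n/(\delta+1) + O(1)$ in terms of order $n$ and minimum degree $\delta$, this was recently established by Ai, Chen and Feng \cite{ai}, confirming a conjecture of Cochran and Wang \cite{cochran}.

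A planar triangulation of order $n \geq 4$ is $3$-connected, so its diameter is at most $(n+1)/3$. What is known about its oriented diameter is as follows. Mondal, Parthiban and Rajasingh proved an upper bound of $n/2 + O(\sqrt{n})$ and constructed triangulations with oriented diameter at least $n/3$ \cite{mondal}. Ge, Liu and Wang obtained the bound $\lceil n/2 \rceil$ for all $2$-connected near triangulations, with seven exceptions \cite{ge}. The coefficient $1/2$ was lowered by Liu, who proved the bound $(2n+44)/5$ for all planar triangulations and $(n+17)/3$ for the $4$-connected ones \cite{liu}. The conjecture that $n/3 + O(1)$ is an upper bound for every planar triangulation is stated as Conjecture 1.1 in \cite{liu} and is left open there.

In this paper we prove that conjecture (Corollary \ref{cor:planar}). The only consequence of planarity that we need is that every cycle is a sum of short cycles. For every $\kappa$-connected graph with this property, $\kappa \geq 3$, we show that $\orad(G) \leq n/(2\kappa) + O(1)$ and $\od(G) \leq n/\kappa + O(1)$, with constants independent of $\kappa$ (Corollary \ref{cor:main}). For $4$-connected and $5$-connected triangulations this lowers the coefficient $1/3$ of \cite{liu} to $1/4$ and $1/5$. All these coefficients are best possible (Example \ref{ex:tight}), and the condition on cycles cannot be dropped (Example \ref{ex:needed}). The bounds follow from a finer estimate that involves the diameter of $G$ as well (Theorem \ref{thm:main}). Our additive constants are large, so the earlier bounds remain better for small $n$.

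The plan of the proof comes from the work of Chandran, Mathew and Rajendraprasad on rainbow connection number \cite{chandran}. They grow a connected distance dominating set by repeatedly attaching a far vertex. They bound the number of rounds by packing disjoint balls, each of which is large because of $\kappa$-connectivity, and then absorb the remaining vertices. That gives a bound of the form $(2+\epsilon)n/\kappa + O(1/\epsilon^2)$ for their parameter. Here we pack the balls only among the vertices left over after setting aside $\kappa$ vertices for each step of a diametral path, so all the losses are small compared with this surplus. Oriented subgraphs grown from two paths with short links between them were used earlier in \cite{cochran} and \cite{ai}, and the latter also chooses edge-disjoint paths of minimum total length. We further use the bottleneck property of Manning \cite{manning} and a parity argument for cuts due to Tim\'ar \cite{timar}. For the undirected radius of planar graphs with bounded faces, bounds of the form $n/(2\kappa) + O(1)$ can be found in \cite{ali}.

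\subsection{Preliminaries}

Graphs are finite and simple. We write $|P|$ for the number of edges of a path or walk $P$, and $xPy$ for the part of a path $P$ between its vertices $x$ and $y$. A shortest path is called a {\em geodesic}. An {\em oriented subgraph} of $G$ is a subgraph together with an orientation of it.

\begin{defn}
Let $G$ be connected. The undirected distance in $G$, between vertices or sets of vertices, is denoted by $d$. The {\em ball} and the {\em sphere} of radius $l$ around $v$ are $B(v,l) := \{x : d(v,x) \leq l\}$ and $\{x : d(v,x) = l\}$. A set $U \subseteq V(G)$ is {\em $l$-step dominating} if $d(x,U) \leq l$ for every vertex $x$.
\end{defn}

\begin{defn}
Let $g \geq 3$ be an integer, and call a cycle {\em short} if its length is at most $g$. A graph is {\em $g$-generated} if the edge set of each of its cycles is a sum modulo $2$ of edge sets of short cycles.
\end{defn}

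In a bridgeless $g$-generated graph every edge lies on a short cycle. The next lemma is a version of the radius bounds in \cite{chvatal} and \cite{huang} for such graphs. We include a proof because we need it for a subgraph in place of a single vertex.

\begin{lem}
\label{lem:absorb}
Let $G$ be a connected graph in which every edge lies on a short cycle. Let $H$ be an oriented subgraph whose vertex set $U$ is $l$-step dominating. Then the orientation of $H$ extends to one of $G$ in which every vertex has directed paths of length at most $(g-1)l$ from $U$ and to $U$.
\end{lem}
\begin{proof}
By induction on $l$, it is enough to enlarge $H$ so that it contains every vertex at distance $1$ from $U$ and every new vertex lies on a directed walk of length at most $g$ with both ends in $U$.

Give each vertex outside $U$ a parent, that is, a neighbour one step nearer to $U$. If $d(x,U) = 1$, the {\em branch} of $x$ consists of $x$ and its descendants. Follow a short cycle from the parent of $x$ through $x$ until it first returns to $U$, and let $yy'$ be the first edge by which it leaves the branch of $x$. Then $d(y,U) + 1 + d(y',U) \leq g$. Either $y'$ is in another branch, and we say that $yy'$ {\em links} the two branches, or $y = x$ and $yy'$ is a second edge from $x$ to $U$.

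Take a maximal forest in the graph of branches and links, and colour it properly with the colours `out' and `in'. Direct parent edges away from $U$ in out-branches and towards $U$ in in-branches. Direct each link of the forest from its out-branch to its in-branch. Together with the parent paths of its ends, such a link forms a directed walk of length at most $g$ from $U$ to $U$. If the branch of $x$ has no link, direct the second edge from $x$ to $U$ so that it forms a directed path with the parent edge of $x$. Adding just these walks to $H$ gives the required enlargement.
\end{proof}

\begin{defn}
For vertices $x,y$ of a connected bridgeless graph, $\rho(x,y)$ is the minimum of $|P|+|Q|$ over all pairs of edge-disjoint $x$--$y$ paths $P,Q$. In particular $\rho(x,x) = 0$. A pair attaining the minimum is an {\em optimal pair} for $x,y$.
\end{defn}

\begin{lem}
\label{lem:rho}
Let $G$ be a connected graph in which every edge lies on a short cycle.
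\begin{enumerate}
\item[(a)] $\rho$ is a metric, and $2d(x,y) \leq \rho(x,y) \leq g\,d(x,y)$.
\item[(b)] If $P$ is an $x$--$p$ path and $Q$ is an $x$--$q$ path edge-disjoint from $P$, then $\rho(x,w) \leq |P| + |Q| + \rho(p,w) + \rho(q,w)$ for every vertex $w$.
\item[(c)] If $P$ belongs to an optimal pair and $p,p' \in V(P)$, then $|pPp'| \leq g\,d(p,p')$.
\end{enumerate}
\end{lem}
\begin{proof}
By Menger's theorem, $\rho(x,y)$ is the least size of an edge set that contains at least two edges of every cut separating $x$ from $y$. Such a cut separates any third vertex from $x$ or from $y$, which gives the triangle inequality. Adjacent vertices have $\rho \leq g$, and (a) follows.

A cut separating $x$ from $w$ either separates $w$ from one of $p,q$, or contains an edge of $P$ and an edge of $Q$. This gives (b).

Let $P,Q$ be optimal for $x,y$, with $p$ before $p'$ on $P$. A cut separating $x$ from $y$ either separates $p$ from $p'$, or contains an edge of $Q$ and an edge of $xPp \cup p'Py$. Hence $\rho(x,y) \leq |P| + |Q| - |pPp'| + \rho(p,p')$, and (c) follows from (a).
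\end{proof}

\section{Our Results}

We begin with two examples, which show what can be hoped for. The first uses the fact that $\od(G) \geq diam(G)$ and $\orad(G) \geq diam(G)/2$.

\begin{example}[$3$-generated $\kappa$-connected graphs of diameter at least $n/\kappa$]
\label{ex:tight}
Let $\kappa \geq 3$ and $k \geq 2$. Take disjoint sets $V_0, \ldots, V_{k+1}$, where $V_0$ and $V_{k+1}$ are singletons and the others have $\kappa$ vertices each. Making every $V_i \cup V_{i+1}$ a clique gives a $\kappa$-connected chordal graph.

For $\kappa \in \{3,4,5\}$ there is also the familiar planar version. Put a cycle on each of $V_1, \ldots, V_k$, join consecutive cycles as in an antiprism, and join $V_0$ to all of $V_1$ and $V_{k+1}$ to all of $V_k$. This triangulation has no separating cycle shorter than $\kappa$, so it is $\kappa$-connected. In both graphs $d(V_0,V_{k+1}) = k+1 = \frac{n-2}{\kappa} + 1$.
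\end{example}

\begin{example}[$\kappa$-connected graphs of oriented diameter at least $n/(\kappa-1)$]
\label{ex:needed}
In the first construction above, let $V_1, \ldots, V_k$ have $\kappa - 1$ vertices each, and add an edge $e$ between $V_0$ and $V_{k+1}$. Deleting at most $\kappa - 1$ vertices either leaves all of $V_1, \ldots, V_k$ nonempty, or removes exactly one of these sets, in which case $e$ joins the two remaining parts. So the graph is $\kappa$-connected. In any orientation, a directed path from the head of $e$ to its tail has length at least $k + 1 = \frac{n-2}{\kappa-1} + 1$.
\end{example}

We now turn to the upper bound. Until the end of the proof of Theorem \ref{thm:main}, $G$ is a $\kappa$-connected $g$-generated graph of order $n$ and diameter $D$, where $\kappa \geq 3$. The constants hidden in $O(\cdot)$ depend only on $g$. Fix a geodesic $\Gamma$ of length $D$, with ends $s$ and $s'$, and define the {\em surplus} of $G$ by
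$$\sigma := \frac{n}{\kappa} + 2 - D, \qquad \mbox{so that} \qquad n = \kappa(D + \sigma - 2).$$
Each sphere of radius $1, \ldots, D-1$ around $s$ is a separator and so has at least $\kappa$ vertices. Hence $\sigma \geq 1$.

Our target for the oriented diameter is $D + \sigma + O(1)$. The next lemma shows that the paths of an optimal pair have average length at most $D + 3\sigma/4$. We may therefore lose $o(\sigma)$ in the rest of the argument.

\begin{lem}
\label{lem:flow}
For all vertices $x,y$ we have $\rho(x,y) \leq 2D + \frac{\kappa}{\kappa-1}\sigma$.
\end{lem}
\begin{proof}
Let $x \neq y$. There are $\kappa$ internally disjoint $x$--$y$ paths, and their total length is at most $n - 2 + \kappa \leq \kappa(D+\sigma)$. Replace each edge by two opposite arcs of capacity $1$ and cost $1$. Send $\frac{1}{\kappa-1}$ units of flow along each of these paths and $\frac{\kappa-2}{\kappa-1}$ units along an $x$--$y$ geodesic. This is a feasible flow of value $2$, and its cost is at most
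$$\frac{\kappa(D+\sigma) + (\kappa-2)D}{\kappa-1} = 2D + \frac{\kappa}{\kappa-1}\sigma.$$
Some minimum cost flow of value $2$ is integral. It never uses two opposite arcs, so it yields two edge-disjoint $x$--$y$ paths of at most this total length.
\end{proof}

\begin{defn}
The {\em bottleneck radius} $m$ of $G$ is the least integer $m \geq g$ with the following property: whenever $w$ lies on an $a$--$b$ geodesic, every $a$--$b$ walk meets $B(w,m)$.
\end{defn}

The next two proofs use the same separators. Given a geodesic $(a = u_0, \ldots, u_k = b)$ and $0 < i < k$, let $Z_i$ be the vertex set of the component of $G - B(a,i)$ that contains $b$. Let $F_i$ be the set of edges with exactly one end in $Z_i$, and let $S_i$ be the set of their ends outside $Z_i$. Then $S_i$ contains $u_i$, lies in the sphere of radius $i$ around $a$, and separates $a$ from $b$. Both $Z_i$ and its complement induce connected subgraphs.

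\begin{lem}
\label{lem:neck}
$m \leq 20g\sqrt{\sigma}$.
\end{lem}
\begin{proof}
We may assume $m > g$. By the minimality of $m$, there are a geodesic $(a = u_0, \ldots, u_k = b)$, a vertex $w = u_c$, and an $a$--$b$ walk $Y$ all of whose vertices are at distance at least $m$ from $w$. In particular $m \leq c \leq k - m$. Let $h = \lfloor m/2 \rfloor$, and consider integers $i,j$ with $|i - c| \leq h$ and $h \leq j < m$.

Let $F'$ consist of the edges of $F_i$ whose end in $S_i$ lies in $B(w,j)$, and let $F'' = F_i \setminus F'$. Both are nonempty, since $S_i$ contains $u_i$ and a vertex of $Y$. Both sides of the cut $F_i$ are connected, so some cycle has exactly one edge in $F'$ and one in $F''$. That cycle is a sum of short cycles, and hence some short cycle has an odd number of edges in $F'$. It has an even number of edges in $F_i$, so it also meets $F''$. Consequently there is a vertex $x_{ij} \in S_i$ with
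$$j < d(w,x_{ij}) \leq j + \lfloor g/2 \rfloor.$$

Let $i$ run through its range from $c-h$ in steps of $3$, and $j$ from $h$ in steps of $g$. This gives at least $\frac{m}{3} \cdot \frac{m}{2g}$ vertices $x_{ij}$. Any two of them differ by at least $3$ in their distance from $a$ or in their distance from $w$. Their closed neighbourhoods are therefore disjoint, and so $B(w, m + \lfloor g/2 \rfloor)$ has at least $\kappa m^2/(6g)$ vertices. This ball meets at most $2m+g+1$ spheres around $s$. Counting the other spheres as well, we get
$$n \geq \frac{\kappa m^2}{6g} + \kappa(D - 2 - 2m - g).$$
Thus $m^2 \leq 6g(\sigma + 2m + g) \leq 6g\sigma + 18gm$, and $m \leq 18g + \sqrt{6g\sigma} \leq 20g\sqrt{\sigma}$.
\end{proof}

The following is the ball packing argument of \cite{chandran}, applied to the surplus.

\begin{lem}
\label{lem:pack}
Let $l \geq 1$ be an integer. If $K$ vertices are at distance more than $2l$ from each other and more than $l + 3m$ from $\Gamma$, then $Kl \leq \sigma - 1$. In particular, every vertex is within distance $\sigma + 3m$ of $\Gamma$.
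\end{lem}
\begin{proof}
Take the sets $Z_i$ and $S_i$, $0 < i < D$, for $\Gamma = (s = u_0, \ldots, u_D = s')$. We first show that every $x \in S_i$ is within distance $3m$ of $\Gamma$. This is clear if $i \leq m$. Otherwise, walk along a geodesic from $s$ to $x$ and then through $Z_i$ to $s'$. This walk meets $B(u_{i-m},m)$ in some vertex $y$. That ball is contained in $B(s,i)$, so $y$ lies on the geodesic from $s$ to $x$. Since $d(s,y) \geq i - 2m$, we get $d(x,y) \leq 2m$ and $d(x,u_{i-m}) \leq 3m$.

It follows that the balls of radius $l$ around the $K$ given vertices are disjoint from each other and from all the $S_i$. Each ball has at least $\kappa l$ vertices, because its spheres of radius $1, \ldots, l$ separate its centre from $\Gamma$. The $S_i$ are disjoint and have at least $\kappa$ vertices each. Hence $n \geq \kappa(D-1) + K\kappa l$, that is, $Kl \leq \sigma - 1$. For the last statement, take $l = \lfloor \sigma \rfloor$, which forces $K = 0$.
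\end{proof}

Next we show that $\rho$ is almost additive across a bottleneck, and draw two consequences.

\begin{lem}
\label{lem:add}
Suppose that every $a$--$b$ walk meets $B(w,m)$. Then
\begin{equation}
\label{eq:add}
\rho(a,w) + \rho(w,b) \leq \rho(a,b) + 4gm.
\end{equation}
Further, if $P,Q$ is an optimal pair for $a,b$, and $p \in V(P)$ and $q \in V(Q)$ lie in $B(w,m)$, then $|aPp| + |aQq|$ differs from $\rho(a,w)$ by at most $2gm$.
\end{lem}
\begin{proof}
Such $p$ and $q$ exist by hypothesis. Put $\ell = |aPp| + |aQq|$. Parts (a) and (b) of Lemma \ref{lem:rho} give
$$\rho(a,w) \leq \ell + 2gm \qquad \mbox{and} \qquad \rho(w,b) \leq \rho(a,b) - \ell + 2gm.$$
Their sum is (\ref{eq:add}). The second of them and the triangle inequality give $\ell \leq \rho(a,w) + 2gm$.
\end{proof}

\begin{lem}
\label{lem:centre}
There is a vertex $z$ such that $\rho(z,x) \leq D + \frac{\kappa}{2(\kappa-1)}\sigma + 5gm$ for every vertex $x$.
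\end{lem}
\begin{proof}
Let $\rho^* = \rho(a,b)$ be the largest value of $\rho$. Along an $a$--$b$ geodesic, $\rho(a,\cdot)$ changes by at most $g$ in each step. So some vertex $z$ on it has $\rho^*/2 \leq \rho(a,z) \leq \rho^*/2 + g$, and then $\rho(b,z) \geq \rho^*/2 - g$. The ball $B(z,m)$ meets every $a$--$b$ walk. Hence, for any $x$, it meets every $x$--$a$ walk or it meets every $x$--$b$ walk. In either case (\ref{eq:add}) gives $\rho(z,x) \leq \rho^* + 4gm - (\rho^*/2 - g)$. Now apply Lemma \ref{lem:flow}.
\end{proof}

\begin{lem}
\label{lem:excess}
For all vertices $x,y$ we have $\rho(x,y) - 2d(x,y) = O(\sigma)$.
\end{lem}
\begin{proof}
Write $\xi(x,y) = \rho(x,y) - 2d(x,y)$, which is nonnegative. Let $x'$ and $y'$ be vertices of $\Gamma$ nearest to $x$ and $y$. We may assume that $s,x',y',s'$ occur in this order on $\Gamma$. Two applications of (\ref{eq:add}), followed by Lemma \ref{lem:flow}, give
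$$\xi(s,x') + \xi(x',y') + \xi(y',s') \leq \xi(s,s') + 8gm \leq \tfrac{3}{2}\sigma + 8gm.$$
By Lemmas \ref{lem:rho}(a) and \ref{lem:pack}, $\xi(x,y) \leq \xi(x',y') + 2(g+2)(\sigma + 3m)$. This is $O(\sigma)$ by Lemma \ref{lem:neck}.
\end{proof}

\subsection{Orientation of $\kappa$-connected Graphs Generated by Short Cycles}

Fix the vertex $z$ of Lemma \ref{lem:centre} and put $f(x) := \rho(z,x)/2$. By Lemma \ref{lem:rho}(a),
\begin{equation}
\label{eq:lip}
|f(x) - f(y)| \leq \tfrac{g}{2}\,d(x,y).
\end{equation}
We want the directed distances from $z$ to $x$ and from $x$ to $z$ to be not much more than $f(x)$. Directing an optimal pair as a closed trail does not achieve this. Its two paths may have very different lengths, and a vertex near the start of the outward path has a long way back. We repair both defects by joining the paths with short rungs, and letting the paths exchange roles at a few of the rungs.

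\begin{defn}
A walk $(z = x_0, x_1, \ldots, x_k)$ is {\em $\eta$-accurate} if $|j - f(x_j)| \leq \eta$ for every $j$. An oriented subgraph containing $z$ is {\em $\eta$-accurate} if each of its vertices is the end of an $\eta$-accurate directed walk from $z$ within it, and the same is true after all its arcs are reversed.
\end{defn}

\begin{lem}
\label{lem:ladder}
There is an $\eta = O(\sigma^{3/4})$ such that every vertex $v$ lies in an $\eta$-accurate oriented subgraph $\Lambda(v)$.
\end{lem}
\begin{proof}
We may assume $v \neq z$. Let $P,Q$ be an optimal pair for $z,v$, and let $t = \max\{1, \lfloor d(z,v)/(2gm) \rfloor\}$. On a $z$--$v$ geodesic, let $c_i$ be the vertex at distance $2gmi$ from $z$ for $0 \leq i < t$, and let $c_t = v$. Then $d(c_{i-1},c_i) < 4gm$ for $1 \leq i \leq t$.

The balls $B_i := B(c_i,m)$, $0 < i < t$, are pairwise disjoint, and each meets both $P$ and $Q$. Let the {\em rung} $R_i$ be a shortest path from $V(P)$ to $V(Q)$ inside $B_i$, with ends $p_i \in V(P)$ and $q_i \in V(Q)$. It may be a single vertex. We have $|R_i| \leq 2m$, and by minimality $R_i$ has no edge of $P \cup Q$. Put $p_0 = q_0 = z$ and $p_t = q_t = v$, and let $R_t$ be the single vertex $v$.

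\begin{claim}
\label{claim:order}
The vertices $p_0, \ldots, p_t$ occur in this order on $P$, and $q_0, \ldots, q_t$ occur in this order on $Q$.
\end{claim}

Suppose that $p_{i+1}$ comes strictly before $p_i$. Then $0 < i < t-1$. The path $zPp_{i+1}$, followed by a geodesic from $p_{i+1}$ to $c_{i+1}$, must meet $B_i$. The geodesic lies in $B_{i+1}$, so $zPp_{i+1}$ has a vertex $p \in B_i$. Now $p_{i+1}$ lies on $pPp_i$, which has length at most $2gm$ by Lemma \ref{lem:rho}(c). So $p_{i+1}$ is within distance $gm$ of $B_i$, and $d(c_i,c_{i+1}) \leq (g+2)m < 2gm$, a contradiction. The same argument applies to $Q$, and Claim \ref{claim:order} follows.

For $1 \leq i \leq t$, let $\alpha_i = |p_{i-1}Pp_i|$ and $\beta_i = |q_{i-1}Qq_i|$. By Lemma \ref{lem:rho}(c), both are at most $g(4gm + 2m) \leq L$, where $L := 5g^2m$. Put $\tau = 160g\sigma^{3/4}$, so that $\tau \geq 8m$ by Lemma \ref{lem:neck}.

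\begin{claim}
\label{claim:signs}
There is a sequence $\epsilon_1, \ldots, \epsilon_t \in \{1,-1\}$ with $\nu = O(\sigma^{1/4})$ changes of sign such that every partial sum $\Delta_j := \sum_{i \leq j} \epsilon_i(\alpha_i - \beta_i)$ satisfies $|\Delta_j| \leq 2(\tau + L)$.
\end{claim}

Split $1, \ldots, t$ into consecutive blocks. A block ends as soon as the sum of $\alpha_i - \beta_i$ over it has absolute value at least $\tau$, or when $t$ is reached. The sum over any initial part of a block then has absolute value at most $\tau + L$. Treat the blocks in order. Give all indices of a block the same sign, chosen so that the contribution of the block and the sum accumulated before it have a nonpositive product. Then $|\Delta_j| \leq \tau + L$ at the end of each block, and $|\Delta_j| \leq 2(\tau + L)$ for all $j$.

It remains to count the blocks. For a block $\{i+1, \ldots, j\}$, the lengths $\alpha = |p_iPp_j|$ and $\beta = |q_iQq_j|$ are both at least $d(c_i,c_j) - 2m$. Hence
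$$\alpha + \beta - 2d(c_i,c_j) \geq |\alpha - \beta| - 4m.$$
Here $|\alpha - \beta| \geq \tau$ for every block but the last. If there are $N+1$ blocks, summing over them gives
$$\rho(z,v) - 2d(z,v) \geq N(\tau - 4m) - 4m \geq N\tau/2 - 4m.$$
By Lemma \ref{lem:excess}, $\nu \leq N = O(\sigma^{1/4})$, and Claim \ref{claim:signs} is proved.

Let $T_i$ be the trail that goes from $p_{i-1}$ along $P$ to $p_i$, along $R_i$ to $q_i$, and back along $Q$ to $q_{i-1}$. By Claim \ref{claim:order}, these trails are pairwise edge-disjoint. Direct $T_i$ in this sense if $\epsilon_i = 1$ and in the opposite sense if $\epsilon_i = -1$, and let $\Lambda(v)$ be their union. Let $y_i \in \{p_{i-1}, q_{i-1}\}$ be the first vertex of the directed trail $T_i$.

For $i<t$, an initial part of $T_i$ leads from $y_i$ to $y_{i+1}$. If $\epsilon_{i+1} = \epsilon_i$, this part is the first segment of $T_i$ on $P$ or $Q$, which has length $\frac12(\alpha_i + \beta_i) + \frac12\epsilon_i(\alpha_i - \beta_i)$. If $\epsilon_{i+1} \neq \epsilon_i$, it is that segment followed by $R_i$. Concatenating these parts for $i < j$ gives a directed walk $W_j$ from $z$ to $y_j$, which uses at most $\nu$ rungs. By Lemma \ref{lem:add}, $\frac12\sum_{i<j}(\alpha_i + \beta_i)$ is within $gm$ of $f(c_{j-1})$. With Claim \ref{claim:signs}, this gives
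\begin{equation}
\label{eq:walk}
\big|\, |W_j| - f(c_{j-1}) \,\big| \leq gm + \tau + L + 2m\nu \qquad (1 \leq j \leq t).
\end{equation}

To reach a vertex of $T_j$, follow $W_j$ and then $T_j$. Every initial part of this walk consists of some $W_i$ and an initial part of $T_i$. Since $|T_i| + m \leq 3L$, its length is within $3L$ of $|W_i|$ and its last vertex is within distance $3L$ of $c_{i-1}$. By (\ref{eq:lip}) and (\ref{eq:walk}), its length differs from the value of $f$ at its last vertex by at most
$$gm + \tau + L + 2m\nu + 3L + \tfrac{3}{2}gL.$$
As $m$ and $L$ are $O(\sigma^{1/2})$, this is $O(\sigma^{3/4})$, uniformly in $v$. Reversing all arcs amounts to replacing every $\epsilon_i$ by $-\epsilon_i$. This changes neither $\nu$ nor any $|\Delta_j|$, so the same estimate holds after the reversal.
\end{proof}

\begin{thm}
\label{thm:main}
For every $g \geq 3$ there is a constant $c$ with the following property. If $\kappa \geq 3$ and $G$ is a $\kappa$-connected $g$-generated graph of order $n$, diameter $D$ and surplus $\sigma = n/\kappa + 2 - D$, then
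$$\orad(G) \leq \frac{D}{2} + \frac{\kappa}{4(\kappa-1)}\,\sigma + c\,\sigma^{7/8}.$$
\end{thm}
\begin{proof}
Let $l = \lceil \sigma^{7/8} \rceil$ and $r = 2l + 4m$. For oriented subgraphs $H$ and $\Lambda$, let $H + \Lambda$ denote their union, in which a common edge keeps the direction it has in $H$. We build an oriented subgraph $H$ as follows.
\begin{quote}
$H \leftarrow (\{z\} + \Lambda(s)) + \Lambda(s')$.\\
While some vertex $v$ has $d(v,V(H)) > r$,\\
\hspace*{5ex}choose one such $v$ and set $H \leftarrow H + \Lambda(v)$.
\end{quote}
When the procedure stops, $V(H)$ is $r$-step dominating.

\begin{claim}
\label{claim:rounds}
At most $\sigma^{1/8} + 2$ subgraphs $\Lambda(\cdot)$ are added.
\end{claim}

After the first line, $H$ contains an $s$--$s'$ walk, so every vertex of $\Gamma$ is within distance $m$ of $V(H)$. The vertices chosen in the loop are therefore at distance more than $r - m \geq l + 3m$ from $\Gamma$. They are also at distance more than $r \geq 2l$ from each other. By Lemma \ref{lem:pack} there are at most $\sigma/l \leq \sigma^{1/8}$ of them, which proves Claim \ref{claim:rounds}.

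\begin{claim}
\label{claim:overlay}
After $j$ additions, every vertex $x$ of $H$ has directed walks in $H$ from $z$ and to $z$ of length at most $f(x) + 2j\eta$.
\end{claim}

This holds for $j = 0$. Suppose that it holds for $H$ and $j$, and let $x$ be a vertex of the next subgraph $\Lambda$ that is not in $H$. Take an $\eta$-accurate directed walk from $z$ to $x$ in $\Lambda$, and let $y$ be its last vertex in $V(H)$. Every later edge of the walk has an end outside $V(H)$, and so keeps its direction in $H + \Lambda$. By accuracy there are at most $f(x) - f(y) + 2\eta$ later edges. Since $H$ has a directed walk from $z$ to $y$ of length at most $f(y) + 2j\eta$, we reach $x$ in at most $f(x) + 2(j+1)\eta$ steps. Reversing all arcs gives the walk to $z$, and Claim \ref{claim:overlay} follows.

Extend the final $H$ to an orientation of $G$ by Lemma \ref{lem:absorb}. By the two claims, the directed distances between $z$ and any vertex, in either direction, are at most
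$$\max_x f(x) + 2(\sigma^{1/8} + 2)\eta + (g-1)r.$$
The first term is at most $\frac{D}{2} + \frac{\kappa}{4(\kappa-1)}\sigma + O(\sigma^{1/2})$ by Lemmas \ref{lem:centre} and \ref{lem:neck}. The other two are $O(\sigma^{7/8})$ by Lemmas \ref{lem:ladder} and \ref{lem:neck}.
\end{proof}

\begin{cor}
\label{cor:main}
For every $g \geq 3$ there is a constant $C_g$ such that, for every $\kappa \geq 3$, every $\kappa$-connected $g$-generated graph $G$ of order $n$ satisfies
$$\orad(G) \leq \frac{n}{2\kappa} + C_g \qquad \mbox{and} \qquad \od(G) \leq \frac{n}{\kappa} + 2C_g.$$
\end{cor}
\begin{proof}
We have $\frac{\kappa}{4(\kappa-1)} \leq \frac38$ and $D = n/\kappa + 2 - \sigma$. So Theorem \ref{thm:main} gives
\begin{equation}
\label{eq:final}
\orad(G) \leq \frac{n}{2\kappa} + 1 + \Big(c\,\sigma^{7/8} - \frac{\sigma}{8}\Big).
\end{equation}
The expression in brackets is negative for $\sigma > (8c)^8$, and is at most $c(8c)^7$ otherwise.
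\end{proof}

Inequality (\ref{eq:final}) also describes the extremal graphs. If $\od(G) \geq n/\kappa - O(1)$, then $\sigma = O(1)$, so the undirected diameter of $G$ is already $n/\kappa - O(1)$.

We now specialise Corollary \ref{cor:main}. The first part of the next statement is Conjecture 1.1 of \cite{liu}.

\begin{cor}
\label{cor:planar}
There is an absolute constant $C$ such that the following hold for every graph $G$ of order $n$.
\begin{enumerate}
\item If $G$ is a planar triangulation, then $\od(G) \leq n/3 + C$.
\item If $G$ is a $\kappa$-connected planar triangulation, $\kappa \in \{4,5\}$, then $\od(G) \leq n/\kappa + C$.
\item If $G$ is a $\kappa$-connected chordal graph, or the graph of a simplicial polytope of dimension $\kappa$, where $\kappa \geq 3$, then $\od(G) \leq n/\kappa + C$.
\end{enumerate}
Moreover, for $\kappa \geq 3$, a $\kappa$-connected plane graph whose bounded faces have length at most $g$ has oriented diameter at most $n/\kappa + 2C_g$.
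\end{cor}
\begin{proof}
A cycle of a $2$-connected plane graph is the sum of the boundaries of the faces inside it, and every planar triangulation other than $K_3$ is $3$-connected. A cycle with a chord is the sum of two shorter cycles, so chordal graphs are $3$-generated. The boundary of a simplicial polytope of dimension $\kappa \geq 3$ is simply connected, so its triangles generate the cycle space of its graph. That graph is $\kappa$-connected by Balinski's theorem \cite{balinski}. In each case Corollary \ref{cor:main} applies.
\end{proof}

For arbitrary $\kappa$-connected graphs our proof does not apply, since Lemmas \ref{lem:absorb}, \ref{lem:rho} and \ref{lem:neck} need short cycles. We expect that Example \ref{ex:needed} is then the worst case, but we have not proved this.

\begin{conj}
There is a constant $C$ such that, for every $\kappa \geq 3$, every $\kappa$-connected graph of order $n$ has oriented diameter at most $n/(\kappa-1) + C$.
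\end{conj}

\begin{thebibliography}{99}

\bibitem{ai}
J.~Ai, B.~Chen and Y.~Feng.
An Erd\H{o}s--Pach--Pollack--Tuza theorem for oriented diameter.
arXiv:2611.03169, 2026.

\bibitem{ali}
P.~Ali, P.~Dankelmann and S.~Mukwembi.
The radius of $k$-connected planar graphs with bounded faces.
{\em Discrete Math.}, 312:3636--3642, 2012.

\bibitem{balinski}
M.~L.~Balinski.
On the graph structure of convex polyhedra in $n$-space.
{\em Pacific J. Math.}, 11:431--434, 1961.

\bibitem{chandran}
L.~S.~Chandran, R.~Mathew and D.~Rajendraprasad.
On rainbow connection number and connectivity.
arXiv:1105.5704, 2011.

\bibitem{chvatal}
V.~Chv\'atal and C.~Thomassen.
Distances in orientations of graphs.
{\em J. Combin. Theory Ser. B}, 24:61--75, 1978.

\bibitem{cochran}
G.~Cochran and Z.~Wang.
On the oriented diameter of graphs with given minimum degree.
arXiv:2409.06587, 2024.

\bibitem{ge}
Y.~Ge, X.~Liu and Z.~Wang.
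On the oriented diameter of near planar triangulations.
arXiv:2312.03258, 2023.

\bibitem{huang}
X.~Huang, H.~Li, X.~Li and Y.~Sun.
Oriented diameter and rainbow connection number of a graph.
arXiv:1111.3480, 2011.

\bibitem{liu}
X.~Liu.
Improved bounds on the oriented diameter of planar triangulations.
arXiv:2608.19089, 2026.

\bibitem{manning}
J.~F.~Manning.
Geometry of pseudocharacters.
{\em Geom. Topol.}, 9:1147--1185, 2005.

\bibitem{mondal}
D.~Mondal, N.~Parthiban and I.~Rajasingh.
Oriented diameter of planar triangulations.
arXiv:2203.04253, 2022.

\bibitem{robbins}
H.~E.~Robbins.
A theorem on graphs, with an application to a problem of traffic control.
{\em Amer. Math. Monthly}, 46:281--283, 1939.

\bibitem{timar}
\'A.~Tim\'ar.
Cutsets in infinite graphs.
{\em Combin. Probab. Comput.}, 16:159--166, 2007.

\end{thebibliography}

\end{document}
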